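# Split exact functors, the Jiang–Su algebra and homotopy invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A functor $F$ from $C^*$-algebras to abelian groups is called $\mathcal Z$-stable if $F(A)\to F(A\otimes\mathcal Z)$ is always an isomorphism, where $\mathcal Z$ is the Jiang–Su algebra. By a theorem of Higson, a split exact functor which is unchanged by tensoring with the compact operators is homotopy invariant. Traces show that this fails with $\mathcal Z$ in place of the compact operators. In this paper we determine the nature of the failure: every split exact, matrix stable, $\mathcal Z$-stable functor takes cones to real vector spaces, in a natural way. Such a functor is therefore homotopy invariant if its values are countable, or torsion, or reduced. A homology theory with these properties factors through $KK$-theory and is Bott periodic. No continuity of the functor is assumed.

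## §1. Introduction

All $C^*$-algebras are separable, tensor products are minimal, and $\mathcal K$ is the algebra of compact operators. We write $C=C_0(0,1]$, $CA=C\otimes A$ and $S=C_0(0,1)$. A functor $F$ from $C^*$-algebras to abelian groups is *split exact* if it takes split extensions to split exact sequences. It is *matrix stable*, *stable* or *$\mathcal Z$-stable* if it takes every corner embedding $A\to M_2(A)$, every corner embedding $A\to\mathcal K\otimes A$, or every map $A\to A\otimes\mathcal Z$, $a\mapsto a\otimes1$, respectively, to an isomorphism. Here $\mathcal Z$ is the algebra of [JS].

In 1988, Higson ([Hig1, Theorem 3.2.2]) proved that a stable split exact functor is homotopy invariant. This theorem is a main ingredient in the proof of Karoubi's conjecture by Suslin and Wodzicki ([SW]). With [Hig2], it characterizes $KK$-theory by two algebraic axioms. In 2006, Cuntz and Thom ([CT]) obtained a smooth version for certain operator ideals. In 2014, Cortiñas and Phillips ([CP]) replaced $\mathcal K$ by any properly infinite $C^*$-algebra. All of these results use an infinite tensor factor.

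The classification of finite $C^*$-algebras needs invariants which see bounded traces. These survive tensoring with $\mathcal Z$ but not with $\mathcal K$, and they are not homotopy invariant. The main example is the Hausdorffized algebraic $K_1$ group. For unital $A$, the determinant of [dHS] gives a split exact sequence
$$0\to \mathrm{Aff}\,TA/\overline{\rho K_0(A)}\to\overline K{}_1^{\,alg}(A)\to K_1(A)\to0$$
(see [Thm], [NT], and [GM] for recent developments). Here homotopy invariance fails only through a quotient of a real vector space. One is led to ask whether Higson's theorem has a counterpart for $\mathcal Z$. For instance, can a $\mathcal Z$-stable invariant with finite coefficients distinguish two homotopic homomorphisms?

We answer this question. For every split exact, matrix stable, $\mathcal Z$-stable functor $F$, we prove the following.

1. The group $F(CA)$ is a real vector space, naturally in $A$ (Theorem 3.1).
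2. The group $F(A)$ is a split extension of a homotopy invariant functor by a quotient of $F(CA)$, as in the sequence above. If the values of $F$ are countable, or torsion, or reduced, then $F$ is homotopy invariant (Corollaries 3.2 and 3.3).
3. If in the last case $F$ belongs to a $\mathcal Z$-stable homology theory with such values, then that theory is stable and factors through $KK$ (Theorem 3.8 and Corollary 3.9).

We do not know of a printed statement of the question for $\mathcal Z$. The best known related problem is Rosenberg's conjecture ([Ros]) that algebraic and topological $K$-theory with finite coefficients agree in positive degrees for all $C^*$-algebras. That conjecture is not proved here; 3.11 says what is missing.

Several ideas in the proof are borrowed. Cutting a homotopy into finer and finer pieces comes from the proof of Higson's theorem in [CMR, Chapter 3]. Summing inside orthogonal corners of decreasing trace goes back to Fack ([Fa]). Presenting $\mathbb R$ by convergent series modulo carrying is familiar from [CS], and interpolating between two UHF algebras follows [RW]. The new point is that these sums give an action of the field $\mathbb R$ on an arbitrary functor of the above kind.

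In Section 2 we construct real multiples of evaluation at the end point of a cone. In Section 3 we prove the theorems and give examples showing that the hypotheses are needed.

## §2. The operations

**2.1.** Call a functor *admissible* if it is split exact and matrix stable. The following properties of an admissible $F$ are standard (see [Hig1] and [CMR, Chapter 3]).

(a) $F$ preserves finite direct sums, and $F(\phi+\psi)=F(\phi)+F(\psi)$ if $\phi$ and $\psi$ have orthogonal ranges.

(b) $F(\mathrm{Ad}\,u)=\mathrm{id}$ on $F(A)$ for every unitary multiplier $u$ of $A$.

(c) The corner embeddings $A\to M_n(A)$ induce isomorphisms, which we use as identifications. The restrictions of a homomorphism on $M_2(A)$ to the two diagonal corners induce the same map.

**2.2.** Let $J$ be a separable ideal in a $C^*$-algebra $E$, which need not be separable. Let $\alpha,\beta:A\to E$ be homomorphisms that agree modulo $J$. The algebra $\{(a,x)\in A\oplus E: x-\beta(a)\in J\}$ is an extension of $A$ by $J$, with splittings $\hat\alpha=(\mathrm{id},\alpha)$ and $\hat\beta=(\mathrm{id},\beta)$. By split exactness, $F(\hat\alpha)-F(\hat\beta)$ defines a map
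$$[\alpha,\beta]:F(A)\to F(J).$$
The following rules come from the definition and 2.1.

(Q1) $[\alpha,\beta]+[\beta,\gamma]=[\alpha,\gamma]$. In particular $[\alpha,\alpha]=0$ and $[\beta,\alpha]=-[\alpha,\beta]$.

(Q2) The construction is natural for homomorphisms $A'\to A$, and for homomorphisms $E\to E'$ taking $J$ into $J'$. Conjugating both $\alpha$ and $\beta$ by one unitary multiplier of $E$ does not change $[\alpha,\beta]$.

(Q3) It is additive for two pairs with values in orthogonal subalgebras of $E$.

(Q4) If $\alpha$ and $\beta$ take values in $J$, then $[\alpha,\beta]=F(\alpha)-F(\beta)$.

**2.3.** An *operation* $\theta:A\rightsquigarrow B$ is a family of group homomorphisms $\theta_F:F(A)\to F(B)$, one for each admissible $F$, which commutes with natural transformations. Operations can be added and composed. Homomorphisms into matrices over $B$ define operations, and so do the pairs of 2.2.

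If $F$ is admissible, so is $F(-\otimes D)$. Put $(\theta\otimes\mathrm{id}_D)_F=\theta_{F(-\otimes D)}$, and define $\mathrm{id}_D\otimes\theta$ similarly. These maps are natural in $D$, so they commute with every operation in the variable $D$. Hence
$$\theta\otimes\theta':=(\theta\otimes\mathrm{id})(\mathrm{id}\otimes\theta')=(\mathrm{id}\otimes\theta')(\theta\otimes\mathrm{id}).$$

Let $e_x:C\to\mathbb C$ be evaluation at $x\in[0,1]$, so that $e_0=0$. Define $\Delta:C\to C\otimes C$ by $\Delta(f)(x,y)=f(xy)$. For operations $\theta:C\rightsquigarrow B$ and $\theta':C\rightsquigarrow B'$, put
$$\theta*\theta'=(\theta\otimes\theta')\circ\Delta:C\rightsquigarrow B\otimes B'.$$
This product is biadditive and associative, it is commutative up to the flip of the tensor factors, and its unit is $e_1$. For unital $D$, we write $\iota_D:\mathbb C\to D$ for the unit map.

**2.4.** Let $\mathbb N=\{0,1,2,\dots\}$. An *index set* $I$ will be $\mathbb N$, with $|n|=n$, or a subset of $\mathbb N^2$, with $|(n,m)|=n+m$. A *size function* is a map $d:I\to\{1,2,\dots\}$ bounded by a polynomial in $|i|$. Put
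$$J_d=\bigoplus_{i\in I}M_{d(i)}\ \subset\ E_d=\prod_{i\in I}M_{d(i)},$$
where the sum is the $c_0$-sum. For $d\le d'$ we have the upper left corner inclusion $J_d\subset J_{d'}$. An equation between operations with values in such algebras will mean that the equation holds after enlarging $d$.

A *chain* is a family $c=(c_i)_{i\in I}$ of finite lists of ordered pairs $(x,y)\in[0,1]^2$ such that

- the length of $c_i$ is bounded by a size function $d$;
- $\max\{|x-y|:(x,y)\in c_i\}\to0$ as $|i|\to\infty$.

Define $\alpha_c,\beta_c:C\to E_d$. In the $i$-th block, $\alpha_c(f)$ is the diagonal matrix with entries $f(y)$, and $\beta_c(f)$ the one with entries $f(x)$, where $(x,y)$ runs through $c_i$. Unused diagonal entries are zero. By uniform continuity, $\alpha_c$ and $\beta_c$ agree modulo $J_d$. We obtain an operation
$$[c]=[\alpha_c,\beta_c]:C\rightsquigarrow J_d.$$
Finally, let $\partial c_i=\sum_{(x,y)\in c_i}(\delta_y-\delta_x)$, an element of the free abelian group on the points of $[0,1]$.

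**Lemma 2.5.** *If $c$ and $c'$ are chains with $\partial c_i=\partial c_i'$ for all $i$, then $[c]=[c']$.*

*Proof.* By (Q2), applied to permutation matrices in $E_d$, the order of the lists does not matter. By (Q3), concatenating lists adds the operations. By (Q1), reversing all pairs changes the sign, and pairs $(x,x)$ contribute nothing. So it suffices to show that $[c]=0$ when all $\partial c_i$ vanish.

We first show that subdivision does not change $[c]$. For each pair $(x,y)$ in $c$, choose points $x=z_0,z_1,\dots,z_r=y$ between $x$ and $y$. The number $r$ may depend on the pair, but is to be polynomially bounded in $|i|$. Form three chains by replacing $(x,y)$ with the lists
$$a:\ (z_0,z_j)_{j=1}^r,\qquad b:\ (z_0,z_{j-1})_{j=1}^r,\qquad s:\ (z_{j-1},z_j)_{j=1}^r.$$
Then $[a]=[b]+[s]$ by (Q1). Up to order and degenerate pairs, $a$ is the concatenation of $b$ and $c$, so also $[a]=[b]+[c]$. Thus $[s]=[c]$.

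Now subdivide each pair of $c_i$ at all the points that occur in $c_i$ and lie between its ends. This at most squares the length, up to a factor 2. After deleting degenerate pairs, every pair joins two neighbouring points of a finite subset of $[0,1]$. Since $\partial c_i=0$, induction from the leftmost point shows that each such interval occurs equally often in the two directions. Hence the subdivided chain is the concatenation of a chain and its reverse, and $[c]=0$. ∎

**2.6.** Let $\xi_I=[c]$, where $c$ is any chain with $\partial c_i=\delta_1-\delta_0$ for all $i$. For example, $c_i$ can be the partition of $[0,1]$ into $|i|+1$ equal intervals. By Lemma 2.5, $\xi_I$ does not depend on the choice.

Let $\pi:I\to\mathbb N$ be one of the two maps
$$\mathbb N\to\mathbb N,\ \ n\mapsto n+1;\qquad\qquad \mathbb N^2\to\mathbb N,\ \ (n,m)\mapsto n+m.$$
The formula $(\pi^*a)_i=a_{\pi(i)}$ defines a homomorphism $\pi^*:J_d\to J_{d\circ\pi}$. It carries chains to chains. By (Q2) and Lemma 2.5,
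$$\pi^*\circ\xi_{\mathbb N}=\xi_I.\tag{2.A}$$

**Lemma 2.7.** *Identify $J_d\otimes J_d$ with $\bigoplus_{(n,m)}M_{d(n)d(m)}$. Then $\xi_{\mathbb N}*\xi_{\mathbb N}=\xi_{\mathbb N^2}$.*

*Proof.* Write $\xi_{\mathbb N}=[c]=[\alpha,\beta]$. Split $\mathbb N^2$ into $P=\{m\le n\}$ and $P'=\{m>n\}$. By 2.1(a), it is enough to prove the equation after projecting to each of the two corresponding summands.

Let $p$ be the projection to the blocks indexed by $P$. For each $n$, only finitely many $m$ have $(n,m)\in P$. So the homomorphisms $p(\mathrm{id}\otimes\alpha)$ and $p(\mathrm{id}\otimes\beta)$ map $J_d\otimes C$ into the $c_0$-sum over $P$. By (Q4), $p\circ(\mathrm{id}\otimes\xi_{\mathbb N})$ is their difference. Composing with $\xi_{\mathbb N}\otimes\mathrm{id}$ and using (Q2), we get
$$p\circ(\xi_{\mathbb N}\otimes\xi_{\mathbb N})=[p(\alpha\otimes\alpha),p(\beta\otimes\alpha)]-[p(\alpha\otimes\beta),p(\beta\otimes\beta)].$$

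After composition with $\Delta$, this is the operation of a chain on $P$. Its list at $(n,m)$ consists of the pairs
$$(xy',yy')\quad\text{and}\quad(yx',xx'),\qquad (x,y)\in c_n,\ (x',y')\in c_m.$$
These pairs are no longer than those of $c_n$, and $n\to\infty$ along $P$, so this is indeed a chain. Its boundary is the image of $\partial c_n\otimes\partial c_m$ under multiplication of points, which is
$$\delta_1-\delta_0-\delta_0+\delta_0=\delta_1-\delta_0.$$
By Lemma 2.5 the operation is $\xi_P=p\circ\xi_{\mathbb N^2}$.

For $P'$, use the other order of composition in 2.3 and exchange the roles of $n$ and $m$. ∎

**2.8.** Let $W$ be an infinite dimensional UHF algebra. Identify $K_0(W)$ with a dense subgroup of $\mathbb Q$ by the trace, so that $[1_W]=1$. A *weight* is a function $t:I\to K_0(W)$ with $\sum_i|t_i|\,d(i)<\infty$ for every size function $d$.

Suppose that $t\ge0$, and take $N>\sum_it_i\,d(i)$. We can choose, one after another, mutually orthogonal systems of matrix units in $M_N(W)$, the $i$-th of size $d(i)$ and with minimal projections of class $t_i$. This gives a homomorphism
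$$\sigma_t:J_d\to M_N(W).$$
Suppose that $\sigma'_t:J_d\to M_{N'}(W)$ is a second choice. Choosing a partial isometry between the corresponding minimal projections for each $i$, we get a homomorphism $M_2(J_d)\to M_{N+N'}(W)$ with corners $\sigma_t$ and $\sigma_t'$. By 2.1(c), the operation $\sigma_t:J_d\rightsquigarrow W$ depends only on $t$. For the same reason it is compatible with enlarging $d$.

The direct sum of $\sigma_t$ and $\sigma_{t'}$ is a choice of $\sigma_{t+t'}$. So $t\mapsto\sigma_t$ is additive, and it extends additively to all weights.

Let $(\pi_*t)_n=\sum_{\pi(i)=n}t_i$ and $(t\otimes t')_{(n,m)}=t_nt'_m$. These are again weights, the second for $W\otimes W'$ if $t'$ is a weight for $W'$. We have
$$\sigma_t\circ\pi^*=\sigma_{\pi_*t},\qquad \sigma_t\otimes\sigma_{t'}=\sigma_{t\otimes t'}.\tag{2.B}$$
Indeed, for non-negative weights the two sides are homomorphisms with the same classes on minimal projections, and the general case follows by additivity.

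**Proposition 2.9.** *For each infinite dimensional UHF algebra $W$ and each $\lambda\in\mathbb R$, there is an operation $\omega^W_\lambda:C\rightsquigarrow W$, such that*
$$\omega^W_{\lambda+\mu}=\omega^W_\lambda+\omega^W_\mu,\qquad\omega^W_1=\iota_W\circ e_1,\qquad\omega^W_\lambda*\omega^{W'}_\mu=\omega^{W\otimes W'}_{\lambda\mu}.$$

*Proof.* For a weight $t$ on $I$, put $\omega(t)=\sigma_t\circ\xi_I$. This is additive in $t$. By (2.A) and (2.B),
$$\omega(\pi_*t)=\omega(t)\tag{2.C}$$
for both maps $\pi$ of 2.6.

Let $t$ be a weight on $\mathbb N$ with $\sum t_n=0$, and put
$$s_n=\sum_{j\le n}t_j=-\sum_{j>n}t_j.$$
The first expression shows that $s_n\in K_0(W)$. The second shows that $s_n$ decreases faster than any power of $n$. So $s$ is a weight. We have $t=s-\pi_*s$ for the shift $\pi$, and hence $\omega(t)=0$ by (2.C).

Thus, for weights on $\mathbb N$, the operation $\omega(t)$ depends only on $\lambda=\sum t_n$. Call it $\omega^W_\lambda$. Every real $\lambda$ occurs: choose $r_n\in K_0(W)$ with $|r_n-\lambda|<2^{-n}$, and put $t_n=r_n-r_{n-1}$, with $r_{-1}=0$. Additivity in $\lambda$ is clear.

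For $\lambda=1$, take $t=(1,0,0,\dots)$ and a chain with $c_0$ consisting of the single pair $(0,1)$. Then $\sigma_t$ factors through the block with index $0$. By (Q2) and (Q4), $\omega(t)=\iota_W\circ(e_1-e_0)=\iota_W\circ e_1$.

Finally, Lemma 2.7, (2.B) and (2.C) give
$$\omega(t)*\omega(t')=\sigma_{t\otimes t'}\circ\xi_{\mathbb N^2}=\omega(\pi_*(t\otimes t')).$$
The sum of the last weight is $(\sum t_n)(\sum t'_m)$. ∎

**2.10.** The algebra $\mathcal Z$ has no non-trivial projections, so 2.8 cannot be carried out in it. We use a partition of unity instead. Let $U=M_{2^\infty}$, $V=M_{3^\infty}$ and
$$Z_{U,V}=\{f\in C([0,1],U\otimes V): f(0)\in U\otimes1,\ f(1)\in1\otimes V\}.$$
By [RW, §3], $Z_{U,V}$ embeds unitally in $\mathcal Z$. Fix such an embedding. Put
$$X_1=C_0[0,1),\quad X_2=C_0(0,1],\quad X_3=C_0(0,1),$$
$$W_1=U,\quad W_2=V,\quad W_3=U\otimes V.$$
Each $X_k\otimes W_k$ is a subalgebra of $Z_{U,V}$. Let $j_k:X_k\otimes W_k\to\mathcal Z$ be the resulting homomorphism.

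Define homomorphisms $g_1:C\to X_1$, $g_2:C\to X_2$ and $\kappa:C\to C[0,1]$ by
$$g_1(f)(x)=f(1-x),\qquad g_2(f)(x)=f(x),\qquad\kappa(f)(x)=f(1).$$
Choose a unitary $R\in M_2(C[0,1])$ such that $R(1)=1$ and $R(0)$ exchanges the two coordinates. The homomorphisms $\kappa\oplus0$ and $R(g_2\oplus g_1)R^*$ agree at $x=0$ and at $x=1$. They therefore define an operation
$$g_3=[\kappa\oplus0,\ R(g_2\oplus g_1)R^*]:C\rightsquigarrow X_3.$$
After inclusion in $C[0,1]$ we have $g_3=\kappa-g_1-g_2$, by (Q2), (Q4) and 2.1. Consequently
$$\sum_{k=1}^3j_k\circ(g_k\otimes\iota_{W_k})=\iota_{\mathcal Z}\circ e_1.\tag{2.D}$$

**Proposition 2.11.** *There are operations $\Omega_\lambda:C\rightsquigarrow\mathcal Z$, for $\lambda\in\mathbb R$, such that*
$$\Omega_{\lambda+\mu}=\Omega_\lambda+\Omega_\mu,\qquad\Omega_1=\iota_{\mathcal Z}\circ e_1,\qquad\Omega_\lambda*\Omega_\mu=\Omega_{\lambda\mu}*\Omega_1.$$

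*Proof.* Put
$$\Omega_\lambda=\sum_{k=1}^3j_k\circ(g_k*\omega_\lambda^{W_k}).$$
This is additive in $\lambda$. Since $e_1$ is the unit for $*$, we have $g_k*\omega_1^{W_k}=g_k\otimes\iota_{W_k}$. So (2.D) gives the formula for $\Omega_1$. Next,
$$\Omega_\lambda*\Omega_\mu=\sum_{k,l}(j_k\otimes j_l)\circ(g_k*\omega_\lambda^{W_k}*g_l*\omega_\mu^{W_l}).$$
Up to exchanging the two middle tensor factors, the product in parentheses is
$$g_k*g_l*(\omega_\lambda^{W_k}*\omega_\mu^{W_l})=g_k*g_l*\omega_{\lambda\mu}^{W_k\otimes W_l}.$$
It depends only on $\lambda\mu$. We may therefore replace $(\lambda,\mu)$ by $(\lambda\mu,1)$. ∎

## §3. The invariance theorems

**Theorem 3.1.** *Let $F$ be split exact and matrix stable.*

*(1) There are homomorphisms $T_\lambda:F(CA)\to F(CA\otimes\mathcal Z)$, natural in $A$ and additive in $\lambda\in\mathbb R$, such that $T_1$ is induced by $a\mapsto a\otimes1$.*

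*(2) If $F$ is $\mathcal Z$-stable, then $\lambda\cdot x=T_1^{-1}T_\lambda x$ makes $F(CA)$ a real vector space, naturally in $A$.*

*Proof.* Put $T_\lambda=\mathrm{id}_C*\Omega_\lambda:C\rightsquigarrow C\otimes\mathcal Z$, and apply this operation to the functor $F(-\otimes A)$. Part (1) follows from Proposition 2.11.

For (2), only the associative law remains to be checked. By Proposition 2.11,
$$(T_\lambda\otimes\mathrm{id}_{\mathcal Z})\,T_\mu=\mathrm{id}_C*\Omega_\lambda*\Omega_\mu=\mathrm{id}_C*\Omega_{\lambda\mu}*\Omega_1=(\mathrm{id}\otimes\iota_{\mathcal Z})\,T_{\lambda\mu}.$$
On the other hand, $T_\mu x=(\mathrm{id}\otimes\iota_{\mathcal Z})(\mu\cdot x)$. So by 2.3,
$$(T_\lambda\otimes\mathrm{id}_{\mathcal Z})\,T_\mu x=(\mathrm{id}\otimes\iota_{\mathcal Z})\,T_\lambda(\mu\cdot x).$$
Since $F(\mathrm{id}\otimes\iota_{\mathcal Z})$ is injective, $T_\lambda(\mu\cdot x)=T_{\lambda\mu}x$. That is, $\lambda\cdot(\mu\cdot x)=(\lambda\mu)\cdot x$. ∎

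**Corollary 3.2.** *Let $F$ be split exact, matrix stable and $\mathcal Z$-stable. Let $N(A)$ be the image of $F(CA)\to F(A)$ under evaluation at $1$.*

*(1) If $\phi_0,\phi_1:A\to B$ are homotopic, then $F(\phi_1)-F(\phi_0)$ factors through the real vector space $F(CB)$. In particular, the functors $\mathrm{tor}\,F$ and $F/nF$, for $n\geq1$, are homotopy invariant.*

*(2) The functor $F/N$ is the largest homotopy invariant quotient of $F$. For each $A$, the natural exact sequence*
$$0\to N(A)\to F(A)\to F(A)/N(A)\to0$$
*splits.*

*Proof.* Let $\Phi:A\to C([0,1],B)$ be a homotopy from $\phi_0$ to $\phi_1$, and let $\Phi_0$ be the constant homotopy at $\phi_0$. They agree modulo $CB$. By (Q2) and (Q4),
$$F(\phi_1)-F(\phi_0)=F(e_1\otimes\mathrm{id})\circ[\Phi,\Phi_0].$$
A homomorphism which factors through a real vector space kills torsion and has image in $nF(B)$. This proves (1).

The same formula shows that $F/N$ is homotopy invariant. Every homotopy invariant quotient kills $N$, because $CA$ is contractible. Finally, $N(A)$ is divisible, hence injective as an abelian group, so the sequence splits. ∎

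Recall that an abelian group is *reduced* if it has no non-zero divisible subgroup. Finitely generated groups and profinite groups are examples.

**Corollary 3.3.** *Let $F$ be split exact, matrix stable and $\mathcal Z$-stable. If each group $F(CA)$ is countable, or torsion, or reduced, then $F$ is homotopy invariant.*

*Proof.* A real vector space with any of these properties is zero. Apply Corollary 3.2(1). ∎

The invariants used for classification are usually unchanged by approximate unitary equivalence. For such functors, $\mathcal Z$-stability can be required of the algebra instead.

**Corollary 3.4.** *Let $F$ be split exact and matrix stable, and suppose that approximately unitarily equivalent homomorphisms induce the same map on $F$. If $A\cong A\otimes\mathcal Z$, then $F(CA)$ carries a real vector space structure.*

*Proof.* The first factor embedding $\mathcal Z\to\mathcal Z\otimes\mathcal Z$ is approximately unitarily equivalent to an isomorphism ([JS]). Hence $F(-\otimes\mathcal Z)$ is $\mathcal Z$-stable. Apply Theorem 3.1 to this functor. ∎

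**3.5.** By a *homology theory* we mean functors $h_n$, $n\in\mathbb Z$, with a natural long exact sequence for every extension that has a completely positive contractive section. Homotopy invariance is not part of the definition.

Each $h_n$ is split exact, and $h_*(-\otimes A)$ is again a homology theory. All the extensions below have nuclear quotients, so they have the required sections by the Choi–Effros theorem.

**3.6.** We compare $\mathbb C$ with $\mathcal K$ by a mapping telescope (see [Sch]). Regard $M_n$ as the upper left corner of $\mathcal K=\mathcal K(\ell^2)$, and put
$$L=\{f\in C([0,\infty],\mathcal K): f(s)\in M_n\text{ whenever }n\ge1\text{ and }s\le n\}.$$
Evaluation at $\infty$ gives an extension
$$0\to L_0\to L\to\mathcal K\to0.\tag{3.A}$$
The homomorphisms $f\mapsto f(\min(\cdot,r))$, $r\in[0,\infty]$, show that the inclusion $\mathbb C=M_1\to L$ of constant functions is a homotopy equivalence. Its composite with $L\to\mathcal K$ is the corner embedding.

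Let $b_1,b_2,\dots$ be the basis of $\ell^2$ and $\varepsilon_0,\dots,\varepsilon_j$ that of $\mathbb C^{j+1}$. Define an isometry $v_j:\ell^2\to\mathbb C^{j+1}\otimes\ell^2$ by
$$v_jb_i=\varepsilon_i\otimes b_1\quad(1\le i\le j),\qquad v_jb_{j+i}=\varepsilon_0\otimes b_i\quad(i\ge1).$$
Then $v_jM_{n+j}v_j^*\subset M_{j+1}\otimes M_n$ for all $n\ge1$. So for $0\le r\le j$ we have homomorphisms
$$\phi_{j,r}:L_0\to M_{j+1}(L_0),\qquad\phi_{j,r}(f)(s)=v_jf(s+r)v_j^*.$$
They satisfy $\phi_{0,0}=\mathrm{id}$ and $\|\phi_{j,r}(f)\|=\sup_{s\ge r}\|f(s)\|$. Moreover, $\phi_{j,j}$ and $\phi_{j+1,j}$ are the two corners of the homomorphism
$$M_2(L_0)\to M_{2j+3}(L_0),\qquad(f_{ab})_{a,b=0,1}\mapsto\big(v_{j+a}\,f_{ab}(\cdot+j)\,v_{j+b}^*\big)_{a,b}.\tag{3.B}$$

**Lemma 3.7.** *Let $F$ be admissible and homotopy invariant, let $D=S\otimes L_0$, and let $W$ be one of $U$, $V$, $U\otimes V$. Then $\iota_W\otimes\mathrm{id}:D\to W\otimes D$ induces the zero map on $F$.*

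*Proof.* Choose $q\in\{2,3\}$ with $\mathbb Z[1/q]\subset K_0(W)$. Define $\varrho:S\to S$ by $\varrho(g)(x)=g(qx \bmod 1)$. It is a sum of $q$ homomorphisms with orthogonal ranges, each homotopic to the identity. So $\varrho\otimes\mathrm{id}_B$ induces multiplication by $q$ on $F(S\otimes B)$, for every $B$.

With $d(j)=j+1$, define
$$\Psi=(\varrho^j\otimes\phi_{j,j})_{j\in\mathbb N}:D\to J_d\otimes D.$$
This takes values in the $c_0$-sum because $\|\phi_{j,j}(f)\|\to0$.

Let $\pi$ be the shift. The family
$$(\varrho^{j+1}\otimes\phi_{j+1,j+r})_{j\in\mathbb N},\qquad r\in[0,1],$$
is a homotopy: each component is continuous in $r$, and on a given element the components tend to zero uniformly in $r$. At $r=1$ it equals $(\pi^*\otimes\mathrm{id})\Psi$. At $r=0$, by (3.B) in all blocks together with 2.1(b) and (c), it induces the same map as $(\varrho^{j+1}\otimes\phi_{j,j})_j$. The latter is $\Psi$ followed by $\varrho$ on the factor $S$. Thus, as maps on $F$ and after enlarging $d$,
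$$(\pi^*\otimes\mathrm{id})\,\Psi=q\,\Psi.\tag{3.C}$$

Take the weight $t_j=q^{-j}$. Then $t=(1,0,0,\dots)+\pi_*(t/q)$. Using $\phi_{0,0}=\mathrm{id}$, (2.B) and (3.C), we find that on $F$
$$(\sigma_t\otimes\mathrm{id})\Psi=\iota_W\otimes\mathrm{id}+(\sigma_{t/q}\otimes\mathrm{id})(\pi^*\otimes\mathrm{id})\Psi=\iota_W\otimes\mathrm{id}+(\sigma_t\otimes\mathrm{id})\Psi.$$
Hence $F(\iota_W\otimes\mathrm{id})=0$. ∎

**Theorem 3.8.** *Let $h_*$ be a matrix stable, $\mathcal Z$-stable homology theory. The following are equivalent.*

*(1) The real vector spaces $h_n(CA)$ are zero for all $n$ and $A$.*

*(2) $h_*$ is homotopy invariant.*

*(3) $h_*$ is stable.*

*In this case each $h_n$ factors through $KK$, and $h_{n+2}\cong h_n$.*

*Proof.* Conditions (1) and (2) are equivalent by Corollary 3.2. The implication (3)⇒(2) is Higson's theorem.

Assume (2). Replacing $h_*$ by $h_*(-\otimes A)$, it suffices to show that $h_*(\mathbb C)\to h_*(\mathcal K)$ is an isomorphism. By 3.6 and the long exact sequence of (3.A), this amounts to $h_*(L_0)=0$.

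Let $W$ be $U$, $V$ or $U\otimes V$. Lemma 3.7, applied to $h_n(-\otimes W)$, shows that the map
$$h_n(D\otimes W)\to h_n(W\otimes D\otimes W)$$
is zero. But the embedding $W\to W\otimes W$, $w\mapsto1\otimes w$, is homotopic to an isomorphism ([DW, Theorem 2.2]). Hence $h_*(D\otimes W)=0$. Since cones have zero homology, $h_{n+1}(B)\cong h_n(S\otimes B)$ for all $B$. Therefore $h_*(L_0\otimes W)=0$ as well.

Now tensor the extension
$$0\to S\otimes U\otimes V\to Z_{U,V}\to U\oplus V\to0$$
with $L_0$. The ideal and the quotient have zero homology, so $h_*(L_0\otimes Z_{U,V})=0$. The isomorphism $h_*(L_0)\to h_*(L_0\otimes\mathcal Z)$ factors through this group. Thus $h_*(L_0)=0$, which proves (3).

By [Hig2], a homotopy invariant, stable, split exact functor factors through $KK$. Since $S\otimes S$ is $KK$-equivalent to $\mathbb C$, we get $h_{n+2}(A)\cong h_n(S\otimes S\otimes A)\cong h_n(A)$. ∎

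**Corollary 3.9.** *(1) A matrix stable, $\mathcal Z$-stable homology theory whose values are countable, or torsion, or reduced, factors through $KK$ and is Bott periodic.*

*(2) Let $H$ be a functor from $C^*$-algebras to spectra which takes the extensions of 3.5 to fibre sequences, and whose homotopy groups are matrix stable and $\mathcal Z$-stable. Then the fibre of $H(A)\to H(\mathcal K\otimes A)$ has uniquely divisible homotopy groups.*

*Proof.* Part (1) follows from Corollary 3.3 and Theorem 3.8. For (2), the groups $\pi_*(H(A)/m)$ form a matrix stable, $\mathcal Z$-stable homology theory killed by $m^2$. By (1) it is stable. So the fibre vanishes modulo every integer $m\ge2$. ∎

**3.10.** The following examples show that the hypotheses are needed.

(a) *Non-zero real vector spaces occur.* Let $\mathcal T(A)$ be the space of bounded self-adjoint traces on $A$. Bounded traces extend from ideals, so $\mathcal T$ takes extensions to short exact sequences. It is matrix stable, and it is $\mathcal Z$-stable because $\mathcal Z$ has a unique tracial state. Put $h_0(A)=\mathrm{Hom}_{\mathbb R}(\mathcal T(A),\mathbb R)$ and $h_n=0$ for $n\ne0$. This is a matrix stable, $\mathcal Z$-stable homology theory with $h_0(C)\neq0$.

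(b) *$\mathcal Z$-stability cannot be omitted.* Let $\mathcal R(A)$ be the Grothendieck group of finite dimensional non-degenerate representations of $A$. It is contravariant in $A$, by restriction to the essential subspace, and free on the irreducible representations. It takes extensions to short exact sequences. So $h_0(A)=\mathrm{Hom}(\mathcal R(A),\mathbb Z/2)$, with $h_n=0$ for $n\neq0$, is a matrix stable homology theory with torsion values. Yet $h_0(C)\ne0$.

(c) *Split exactness is not enough in Theorem 3.8.* Let $I_A$ be the ideal of those $a$ with $\tau(a^*a)=0$ for all bounded positive traces $\tau$. The functor $A\mapsto A/I_A$ preserves homotopies and split extensions, and it commutes with tensoring by $M_2$ and by $\mathcal Z$. Hence $F(A)=K_0(A/I_A)$ is admissible, $\mathcal Z$-stable and homotopy invariant. But $F(\mathbb C)=\mathbb Z$ and $F(\mathcal K)=0$.

**3.11.** Algebraic $K$-theory with coefficients in $\mathbb Z/m$ is admissible on $C^*$-algebras, by the excision theorem of [SW], and it is killed by $m^2$. In Theorem 3.1(1) we therefore have $T_1=m^2T_{1/m^2}=0$. Consequently $K_i(-;\mathbb Z/m)$ is homotopy invariant as soon as
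$$K_i(A;\mathbb Z/m)\to K_i(A\otimes\mathcal Z;\mathbb Z/m)$$
is injective for all $A$. Rosenberg's conjecture predicts this injectivity for $i\ge1$. We have not been able to prove it.
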